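\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ocM}{\bar{\mathcal{M}}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sP}{\mathsf{P}}
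\newcommand{\ind}{\mathbf{1}}
\newcommand{\sph}{\mathsf{sph}}
\newcommand{\Is}{\mathsf{Is}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title{Algorithmic threshold for projection pursuit with non-gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $M$ independent isotropic points in $\R^N$ with $M/N\to\alpha$, we ask which empirical distributions an algorithm can produce by projecting them on a direction in the sphere or the cube. Huang, Sellke, and Sun answered this for gaussian points and Lipschitz algorithms. We remove the gaussian hypothesis. Our theorem covers every isotropic log-concave law, and i.i.d.\ entries with only a finite variance. It applies to all algorithms whose output moves by $o(\sqrt N)$ on average when one data point is resampled.

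The attainable distributions are exactly the endpoint laws of a stochastic control problem, in which the law of the data enters only through the initial condition. This gives a necessary and sufficient condition for the gaussian answer to be universal. For i.i.d.\ entries it is universal on the cube but not on the sphere, where we find the exact correction. The hardness proof replaces gaussian concentration and comparison inequalities with a multiscale martingale construction and a spectral barrier argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns \textbf{projection pursuit} for data that need not be gaussian. The input is an $M\times N$ matrix $G$ whose rows $g^1,\dots,g^M$ are independent copies of a random vector $g\in\R^N$, where $M/N\to\alpha\in(0,\infty)$. Let $\cK_N$ be either the sphere $S_N=\sqrt N\,\mathbb S^{N-1}$ (the \textbf{spherical} setting) or the cube $\Sigma_N=\{-1,+1\}^N$ (the \textbf{Ising} setting). The task is to find $x\in\cK_N$ for which
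\[
\mu_G(x)=\frac1M\sum_{a=1}^M\delta\bigg\{\frac{(g^a,x)}{\sqrt N}\bigg\}
\]
is close to a given target measure. Maximizing $\int\phi\,d\mu_G(x)$ is the \textbf{perceptron} problem with activation $\phi$.

For standard gaussian $g$, Huang, Sellke, and Sun \cite[Thm.~1.13]{HSS} proved that algorithms with dimension-free Lipschitz dependence on $G$ attain exactly a set $\ocM^{\sph}(\alpha)$ or $\ocM^{\Is}(\alpha)$, which they describe by a controlled SDE. Their proof uses a Brownian bridge in the space of matrices, gaussian concentration, and the inequalities of Slepian and Gordon. The statement itself also depends on the data: if $g$ has i.i.d.\ entries with law $\nu$, then the constant output $\sqrt Ne_1\in S_N$ attains $\nu$ for every $\alpha$. \textbf{Our main result, Theorem~\ref{t:main}, determines the attainable set for a general class of data, and shows that fixed non-gaussian directions are the only source of non-universality.}

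In \S\ref{ss:main} we describe the answer. In \S\ref{ss:lit} and \S\ref{ss:ideas} we discuss earlier work and the proof, and \S\ref{ss:formal} contains the formal statements.

\subsection{Main results}\label{ss:main}

We do not assume that the coordinates of $g$ are independent, or that its marginals are nearly gaussian. We ask for a law of large numbers in every orthonormal frame.

\begin{ass}[regular data]\label{a:reg}
We have $\E gg^\top=I_N$, and for every even $p$:
\begin{enumerate}[(i)]
\item $\E(g,\theta)^p\le C_p$ for all $N$ and all unit vectors $\theta$;
\item $\Var\big(k^{-1}\sum_{j\le k}(g,\theta_j)^p\big)\to0$ as $k\to\infty$, uniformly over $N\ge k$ and orthonormal $\theta_1,\dots,\theta_k$.
\end{enumerate}
\end{ass}

This holds for all isotropic log-concave vectors, all isotropic vectors with a dimension-free Poincar\'e inequality, and all vectors with independent bounded standardized entries (Lemma~\ref{l:examples}). I.i.d.\ entries with finite variance will follow by truncation.

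\begin{dfn}[roots]
Take deterministic vectors $y=y_N\in\conv\cK_N$ along a subsequence. Suppose that $\|y\|^2/N\to q$, that the law of $(g,y)/\sqrt N$ converges to $\zeta$, and, in the Ising setting, that the empirical law of the coordinates of $y$ converges to $\zeta'$. We call $\fz=\zeta$ (spherical) or $\fz=(\zeta,\zeta')$ (Ising) a \textbf{root} of the data. These measures have second moment $q$. We write $\fz=0$ for the root given by $y=0$.
\end{dfn}

A \textbf{gaussian martingale} for a filtration $(\cF_t)_{q\le t\le1}$ is an adapted process started from zero whose increment over each $[s,t]$ is centered gaussian and independent of $\cF_s$. It is \textbf{Brownian} if this increment has variance $t-s$. No path regularity will be needed.

\begin{dfn}[budgets and achievable measures]\label{d:control}
Fix a root $\fz$. In the spherical setting the only \textbf{budget} is $r(t)=1-t$. In the Ising setting a budget is any function
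\[
r(t)=\E(W_1-W_t)^2,\qquad q\le t\le1,
\]
where $W$ is a gaussian martingale and $Y$ is a martingale for a common filtration, and
\begin{equation}\label{e:ising}
Y_q\sim\zeta',\qquad \E Y_t^2=t,\qquad |Y_1|=1,\qquad \E[Y_1W_t]=\E W_t^2 .
\end{equation}
Let $\cM(\alpha;\fz)$ be the set of laws of
\[
X_0+B_1+m ,
\]
where $B$ is Brownian for some filtration $(\cF_t)_{q\le t\le 1}$, the variable $X_0\sim\zeta$ is $\cF_q$-measurable, and $m$ is a random variable which for some budget $r$ obeys the \textbf{budget constraint}
\begin{equation}\label{e:budget}
\alpha\,\E m^2\le r(q),\qquad \alpha\,\E\Var(m\,|\,\cF_t)\le r(t)\quad\text{for all }t\in[q,1].
\end{equation}
The \textbf{set of achievable measures} $\cM_g(\alpha)$ is the union of $\cM(\alpha;\fz)$ over all roots $\fz$. We add a superscript $\sph$ or $\Is$ when the setting matters.
\end{dfn}

To compare with \cite{HSS}, let $dY=w\,dW'$ for a Brownian motion $W'$. Then $W=\int(\E w)\,dW'$ satisfies the last condition of \eqref{e:ising}, and $r(t)=\int_t^1(\E w_s)^2ds$.

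\begin{thm}[\textbf{informal statement of main result}]
For regular data, $\mu$ can be approximated by $\mu_G(x)$, with $x$ near $\cK_N$ the output of a stable algorithm, if and only if $\mu\in\cM_g(\alpha)$.
\end{thm}

The root $0$ gives back the gaussian sets of \cite{HSS} (Corollary~\ref{c:univ}), in a form with no drift control and no correlation function. For instance,
\[
\ocM^{\sph}(\alpha)=\Big\{\Law(B_1+m):\ \alpha\E m^2\le1,\ \ \alpha\E\Var(m\,|\,\cF_t)\le1-t\text{ for all }t\in[0,1]\Big\}.
\]
For i.i.d.\ entries distributed as $\xi$, the Ising set is the gaussian one, while the spherical set is obtained by allowing initial conditions $X_0=\sum_jc_j\xi_j$ (Corollary~\ref{c:iid}).

\subsection{Further background and related works}\label{ss:lit}

\subsubsection{Gaussian data}
The closest work is \cite{HSS}. Independently, Montanari and Zhou \cite{MZ} described the measures reached on the sphere by a two-stage approximate message passing (AMP) algorithm. Both use the incremental AMP (IAMP) of \cite{Mon,AMS}, as do we. Our proof of Theorem~\ref{t:main} uses no result of \cite{HSS}. We use their theorems only to identify our set with theirs.

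\subsubsection{Hardness for stable algorithms}
Overlap gap arguments go back to \cite{GS}. The branching version, which gives exact thresholds for Lipschitz algorithms, is due to Huang and Sellke \cite{HS21,HS23}. The latter paper uses Subag's observation \cite{Sub} that many orthogonal increments can pay for a union bound over their starting point. This principle also underlies Section~\ref{s:budget}. For hardness under weaker forms of stability with gaussian disorder, see \cite{HS25,Sel}. From \cite{HS25} we take the idea that conditioning on success and stability along a resampling chain costs only $e^{o(N)}$.

\subsubsection{Universality}
Universality of satisfiability thresholds for Ising perceptrons was studied in \cite{NS}. For \emph{online} algorithms, Jo and Lee \cite{JL} proved that the control value of \cite{FJLN} is universal for i.i.d.\ entries. State evolution is known to be universal for independent entries \cite{BLM,CL,Han,DK}. Such results transfer a particular algorithm to non-gaussian data, but do not limit what other algorithms can do. For dependent coordinates, Montanari and Saeed \cite{MS} proved universality of optimal values over sets of directions with gaussian marginals, and \cite{YLTL} studies the breakdown of universality in empirical risk minimization. The case $p=2$ of Assumption~\ref{a:reg}(ii) is a thin-shell condition as in Chafa\"i and Tikhomirov \cite{CT}. We know of no earlier exact threshold for offline stable algorithms in these models with non-gaussian data.

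\subsection{Some proof ideas}\label{ss:ideas}

The hardness proof of \cite{HSS} follows the Doob martingale of the output. In our setting this martingale can have macroscopic jumps and low-dimensional increments, so we build a different one, backwards from the output. We keep a coupling of two instances that differ in about $t$ rows and carry nearby vectors. We repeatedly replace one of the vectors by a local mode of the conditional law of the other. This either yields a martingale step that is spread over many directions, or brings the vectors so close together that $t$ can be doubled. Each operation costs a constant factor in probability, and the total cost is $e^{o(t)}$.

Next we bound how one step can move the projections. This requires the top of the spectrum of $\sum_ad_ag^a(g^a)^\top$ plus a diagonal matrix, where the weights depend on the data in an arbitrary way. We add the rows one at a time and track a barrier potential, following Batson, Spielman, and Srivastava \cite{BSS} and the random versions of their method in \cite{SV,CT}. Our potential includes a minimization over a correction of bounded trace. This forces its gradient to be spread over many directions, so Assumption~\ref{a:reg} applies to each new row.

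For the matching algorithm, we turn \eqref{e:budget} into an IAMP iteration and compare it with its gaussian version by Lindeberg's method.

\subsection{Formal definitions and theorem statements}\label{ss:formal}

An algorithm is a sequence of measurable maps $x=\mathcal A_N(G,\omega)\in\R^N$, where $\omega$ is an independent seed. Let $G^{(a)}$ be $G$ with row $a$ replaced by an independent copy.

\begin{dfn}[stable algorithms]
An algorithm is \textbf{stable} if
\begin{equation}\label{e:stable}
\frac1M\sum_{a=1}^M\E\big\|\mathcal A_N(G,\omega)-\mathcal A_N(G^{(a)},\omega)\big\|^2=o(N).
\end{equation}
\end{dfn}

Every map into $\cK_N$ satisfies \eqref{e:stable} with $O(N)$ in place of $o(N)$. If $g$ has Poincar\'e constant $C_{\rm P}$ and the algorithm is $L$-Lipschitz, the sum in \eqref{e:stable} is at most $2C_{\rm P}L^2N$. So for gaussian data all $o(\sqrt N)$-Lipschitz algorithms are stable. By the Efron--Stein decomposition, so are polynomials of degree $o(N)$ with $\E\|x\|^2=O(N)$, for any data.

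Let $\cK_N(\iota)$ be the set of points within distance $\iota\sqrt N$ of $\cK_N$, and let $\W_p$ be the $p$-Wasserstein distance. In part (a) below we assume that each root is a limit along the whole sequence $N\to\infty$. By compactness this holds after passing to a subsequence.

\begin{thm}[\textbf{main result}]\label{t:main}
Under Assumption~\ref{a:reg}, the following hold in both the spherical and Ising settings.
\begin{enumerate}[(a)]
\item For every $\mu\in\cM_g(\alpha)$ and $\iota>0$, there is a stable algorithm whose output satisfies
\[
\P\big(x\in\cK_N(\iota),\ \W_1(\mu_G(x),\mu)\le\iota\big)\to1 .
\]
\item For every $\iota>0$ there is $\iota'>0$ such that the output of every stable algorithm satisfies
\[
\P\big(x\in\cK_N(\iota'),\ \W_1(\mu_G(x),\cM_g(\alpha))\ge\iota\big)\to0 .
\]
\end{enumerate}
\end{thm}

The set $\cM_g(\alpha)$ has bounded second moments, so it is relatively compact in $\W_1$. Hence for $\phi\in C_b(\R)$, the threshold of stable algorithms in the perceptron problem is $\sup\{\int\phi\,d\mu:\mu\in\cM_g(\alpha)\}$. The algorithm in (a) uses $O(1)$ matrix-vector products, given a vector and linear maps that depend only on the law of $g$.

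\begin{cor}[\textbf{criterion for universality}]\label{c:univ}
In both settings, $\cM(\alpha;0)$ equals the set $\ocM(\alpha)$ of \cite[Defn.~1.4]{HSS}. Thus $\cM_g(\alpha)\supseteq\ocM(\alpha)$ for regular data. Equality holds for all $\alpha$ if and only if every root has $\zeta=\cN(0,q)$. In the Ising setting this is the case whenever the law of $g$ is invariant under sign changes of the coordinates.
\end{cor}

\begin{cor}[\textbf{i.i.d.\ entries with finite variance}]\label{c:iid}
Let the entries of $G$, and $\xi_1,\xi_2,\dots$, be independent copies of a variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. Then both conclusions of Theorem~\ref{t:main} hold, with
\[
\cM_g^{\Is}(\alpha)=\ocM^{\Is}(\alpha),\qquad
\cM_g^{\sph}(\alpha)=\bigcup_{\sum_jc_j^2\le1}\cM^{\sph}\Big(\alpha;\Law\Big(\sum_jc_j\xi_j\Big)\Big).
\]
The second set is strictly larger than $\ocM^{\sph}(\alpha)$ when $\alpha\,\W_2(\Law(\xi),\cN(0,1))^2>1$.
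\end{cor}

\begin{rmk}[scope]
If $\|G\|=O(\sqrt N)$ with high probability, then second moments are bounded and $\W_1$ can be replaced by $\W_p$ for any $p<2$. Unlike \cite{HSS}, we do not obtain exponential error probabilities, or attainment in $\W_2$ for non-gaussian data. Without a Poincar\'e inequality a Lipschitz map need not be stable, and we make no claim about such maps. We do not know whether the conditions with $p>2$ in Assumption~\ref{a:reg} can in general be relaxed to uniform square integrability.
\end{rmk}

\subsection{Organization of this paper}
\begin{itemize}
\item Section~\ref{s:prelim} collects consequences of Assumption~\ref{a:reg}.
\item Section~\ref{s:mg} builds a martingale with small, spread increments from any stable algorithm.
\item Section~\ref{s:budget} proves the budget constraint for one increment.
\item Section~\ref{s:confine} passes to the limit and proves Theorem~\ref{t:main}(b).
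\item Section~\ref{s:iamp} proves Theorem~\ref{t:main}(a).
\item Section~\ref{s:cor} proves Corollaries~\ref{c:univ} and \ref{c:iid}.
\end{itemize}

\section{Regular data and a priori estimates}\label{s:prelim}

In this section we verify Assumption~\ref{a:reg} in examples and reduce to data of bounded norm. We write $\|\cdot\|$ for the euclidean and operator norms. Constants $C$ depend only on $\alpha$ and on Assumption~\ref{a:reg}, and other dependence is shown by subscripts.

\begin{lem}\label{l:examples}
Assumption~\ref{a:reg} holds if $g$ is centered and isotropic, and is log-concave, or has bounded Poincar\'e constant, or has independent uniformly bounded entries.
\end{lem}

\begin{proof}
In each case the marginals are uniformly subexponential, which gives (i). Let $F=k^{-1}\sum_j(g,\theta_j)^p$, so that $\E\|\nabla F\|^2\le C_p/k$. This settles the Poincar\'e case. In the log-concave case $F$ is a function of a $k$-dimensional marginal of $g$, which is isotropic and log-concave. Such a law has Poincar\'e constant at most $C\log k$ for $k\ge2$ \cite{Kla}, so $\Var F\le C_p(\log k)/k$. For independent bounded entries, resampling $g_i$ changes $F$ by at most $C|\partial_iF|$ plus a Taylor remainder of $L^2$ norm at most $C_p\pi_i$, where $\pi_i=k^{-1}\sum_j\theta_{j,i}^2$. Since $\sum_i\pi_i^2\le1/k$, the Efron--Stein inequality gives $\Var F\le C_p/k$.
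\end{proof}

\begin{lem}\label{l:spread}
Under Assumption~\ref{a:reg}, the following tend to zero as $\eta\to0$, uniformly in $N$:
\begin{enumerate}[(a)]
\item $\Var\int(g,\theta)^p\,\nu(d\theta)$ for fixed even $p$, uniformly over laws $\nu$ on unit vectors with $\int\theta\theta^\top d\nu\preceq\eta I$;
\item $\E|g^\top Ag-\tr A|$, uniformly over matrices $A$ with trace norm at most $1$ and $\|A\|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Sample $\theta_1,\dots,\theta_k$ independently from $\nu$. The sample average of $(g,\theta_j)^p$ is within $C_p/\sqrt k$ of the integral in $L^2$. We have $\E(\theta_i,\theta_j)^2\le\eta$ for $i\ne j$, so for fixed $k$ the distance from the sample to the set of orthonormal frames tends to zero in probability. The map $\theta\mapsto(g,\theta)^p$ is Lipschitz from the unit ball to $L^2$. Let $\eta\to0$ and then $k\to\infty$.

(b) We may take $A$ symmetric, and then $A\succeq0$ by splitting it into two parts. If $\tr A\le\sqrt\eta$, the expectation is at most $2\sqrt\eta$. Otherwise apply (a) with $p=2$ to the spectral decomposition of $A/\tr A$.
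\end{proof}

\begin{lem}[changing the data]\label{l:compare}
Let the row pairs of $G,G'$ be independent copies of $(g,g')$, where $\E(g-g',\theta)^2\le\epsilon^2$ for all unit $\theta$. Then $\W_1(\mu_G(x),\mu_{G'}(x))\le Z\|x\|/\sqrt N$ for all $x$, where
\[
\E Z\le\epsilon\big(1+2\sqrt{N/M}\big),\qquad\Var Z\le\E\|G-G'\|^2/M^2 .
\]
Moreover, a stable algorithm for either matrix can be viewed as a stable algorithm for the other.
\end{lem}

\begin{proof}
Let $e^a$ be the rows of $G-G'$, and $Z=\sup_{\|\theta\|\le1}M^{-1}\sum_a|(e^a,\theta)|$. By symmetrization and contraction, $\E Z\le\epsilon+2M^{-1}\E\|\sum_a\pm e^a\|$ with independent signs, which gives the first bound. Omitting term $a$ lowers $Z$ by at most $|(e^a,\theta_*)|/M$, where $\theta_*$ is a maximizer. The Efron--Stein inequality gives the second bound.

For the last claim, generate each row of $G$ from the same row of $G'$ and an independent seed. Resampling row $a$ of $G'$ gives two versions of row $a$ of $G$. Compare each with a third, fully independent version, and use the triangle inequality.
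\end{proof}

Let $\bar g=g\ind\{\|g\|\le2\sqrt N\}$ and $g'=(\E\bar g\bar g^\top)^{-1/2}\bar g$. By Assumption~\ref{a:reg}, $\P(\bar g\ne g)\to0$, so $\sup_{\|\theta\|=1}\E(g-g',\theta)^p\to0$ for every even $p$. Thus $g'$ is regular and has the same roots as $g$. By Lemma~\ref{l:compare}, \textbf{in proving Theorem~\ref{t:main} we may and do assume that $\|g\|\le3\sqrt N$.}

\begin{lem}\label{l:op}
We have $\P(\|G\|^2\le CN)\to1$, and $\|G\|/\sqrt N$ is bounded in every $L^p$.
\end{lem}

\begin{proof}
By adding rows and multiplying the rows by independent signs, we may assume that $M\ge2N$ and that $g$ is centered. For centered isotropic rows with marginals bounded in $L^6$, \cite[Cor.~2]{Tik} states that
\[
\|M^{-1}G^\top G-I\|\le C\big(M^{-1}\max\nolimits_a\|g^a\|^2+\sqrt{N/M}\big)
\]
with probability at least $1-1/N$. So $\P(\|G\|^2>CN)\le1/N$. Now read the rows in order, and close a block whenever the squared norm of the current block exceeds $CN$. Each block has squared norm at most $(C+9)N$, and each new block closes with conditional probability at most $1/N$. Hence $\P(\|G\|^2>j(C+9)N)\le N^{-j}$ for all $j\ge1$.
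\end{proof}

\section{From stable algorithms to martingales}\label{s:mg}

In this section we build the martingale described in \S\ref{ss:ideas}, using only that the rows are i.i.d. In Sections~\ref{s:mg}--\ref{s:confine} we divide directions by $\sqrt N$, and put $\cK=\conv(\cK_N)/\sqrt N$. We use parameters
\begin{equation}\label{e:params}
1/N\ll\eta\ll\delta\ll\kappa\ll1/L\le1 ,
\end{equation}
each sufficiently small in terms of those to its right, with $1/\kappa$ an integer.

Let $\sP_t(G,\cdot)$ be the law of the matrix obtained by resampling each row of $G$ independently with probability $1-e^{-t/M}$. This is a reversible semigroup. Each row carries an independent uniform tag, so that resampled rows can be recognized. A \textbf{state} is a pair $V=(G,x)$ with $x\in\cK$. For a real random variable $z$, put
\[
[z]=\E\big[z^2\ind\{|z|\le\kappa^2\}\big]^{1/2}.
\]

\begin{dfn}[steps]
A \textbf{step} from $(G,x)$ of \textbf{lag} $t$ and \textbf{cost} $\ell$ is the law of a random state $(G',x+u)$ such that
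\[
\E u=0,\qquad\|u\|^2\le8\delta,\qquad\E uu^\top\preceq\eta I,\qquad\Law(G')\le e^\ell\,\sP_t(G,\cdot).
\]
Its \textbf{statistics} are $v=\E\|u\|^2$ and $b=N^{-1}\sum_i[\sqrt Nu_i]$. Note that $b^2\le v$.
\end{dfn}

\begin{ppn}\label{p:mg}
Let $x(G)\in\cK$ be such that $\sqrt Nx(G)$ is stable. Let $\cG$ be a set of matrices, and let $\cS\subseteq\cG\times\cK$ satisfy $\P((G,x(G))\in\cS)\ge c$ for a constant $c>0$. For large $N$ there are $D\le12L/\delta$, lags $t_1,\dots,t_D\le\delta M$ with sum at least $LM$, numbers $v_d,b_d\ge0$, and a Markov chain of states $V_d=(G_d,x_d)$, $0\le d\le D$, such that $V_0$ is deterministic and almost surely:
\begin{enumerate}[(a)]
\item $V_D\in\cS$, and $G_d\in\cG$ for all $d$;
\item the law of $V_d$ given $V_{d-1}$ is a step from $V_{d-1}$ of lag $t_d$ and cost $o(M)$, whose statistics are within $\eta$ of $v_d$ and $b_d$.
\end{enumerate}
\end{ppn}

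The proof appears at the end of this section.

\subsection{Operations on links}

A \textbf{link} of lag $t$, cost $\ell$, and \textbf{radius} $\varrho$ is a joint law of two states $V=(G,x)$ and $V'=(G',x')$ such that almost surely
\[
\|x-x'\|\le\varrho,\qquad\Law(G'\,|\,V)\le e^\ell\sP_t(G,\cdot),\qquad\Law(G\,|\,V')\le e^\ell\sP_t(G',\cdot).
\]
Take two copies of $V'$ that are conditionally independent given $V$. By the semigroup property they form a link of lag $2t$, cost $2\ell$, and radius $2\varrho$. We call this operation \textbf{doubling}.

\begin{lem}[reweighting]\label{l:reweight}
Let $\theta$ be a link of cost $\ell$, and let $f(V,V')\in[0,1]$ have mean at least $p>0$. There is a link of the same lag, and of cost $\ell+\log(4/p)$, which is absolutely continuous with respect to $f\theta$.
\end{lem}

\begin{proof}
Start with $A,A'$ equal to the set of all states. Alternately delete from $A$ the states with $\E[f\ind_{A'}(V')\,|\,V]<p/4$, and from $A'$ those with $\E[f\ind_A(V)\,|\,V']<p/4$. A state is deleted at most once from each set, so $\E[f\ind_A(V)\ind_{A'}(V')]$ decreases by at most $p/2$ in total. For the limiting sets, by monotone convergence, the two conditional expectations are at least $p/4$ on $A$ and $A'$ respectively. Normalize $f\ind_A\ind_{A'}\theta$. Its conditional laws are at most $4/p$ times those of $\theta$.
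\end{proof}

\begin{lem}[centering]\label{l:center}
Let $\theta$ be a link of lag $t$, cost $\ell$, and radius $\varrho\le\sqrt{2\delta}$. There are numbers $\bar v\le\varrho^2$ and $\bar b$, a link $\bar\theta$ between states $\bar V=(G,\bar x)$ and $V'$, and a kernel $\nu_{\bar V}$, such that:
\begin{enumerate}[(a)]
\item $\bar\theta$ has lag $t$, cost $\ell+C_\eta$, and radius $\sqrt{\bar v+\eta}$;
\item almost surely $\nu_{\bar V}$ is a step from $\bar V$ of lag $t$ and cost $\ell+C_\eta$, with statistics within $\eta$ of $\bar v$ and $\bar b$;
\item the law of $(G,V')$ under $\bar\theta$, and the measure $\int\nu_{\bar V}\,d\bar\theta$, are absolutely continuous with respect to the laws of $(G,V')$ and of $V'$ under $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar x=\bar x(V)$ be a measurable choice of maximizer, over $c\in\R^N$, of
\[
\log\E\big[e^{-\|x'-c\|^2/2\eta}\,\big|\,V\big].
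\]
Let $\theta^*$ keep the law of $V$, and tilt the conditional law of $V'$ by $e^{-\|x'-\bar x\|^2/2\eta}$. The first and second order conditions at the maximum say that, under $\theta^*$ and given $V$, the vector $x'$ has mean $\bar x$ and covariance at most $\eta I$. In particular $\bar x\in\cK$ and $\|\bar x-x\|\le\varrho$. It follows that
\[
\|x'-\bar x\|\le2\varrho,\qquad\E^*\big[\|x'-\bar x\|^2\,\big|\,V\big]\le\E^*\big[\|x'-x\|^2\,\big|\,V\big]\le\varrho^2,\qquad\frac{d\theta^*}{d\theta}\le e^{2/\eta}.
\]
Let $\nu_{\bar V}$ be the law of $V'$ given $\bar V=(G,\bar x)$ under $\theta^*$. This is a step from $\bar V$ of cost $\ell+2/\eta$. Its statistics $v\le\varrho^2$ and $b$ are functions of $\bar V$.

Some square of side $\eta$ contains $(v,b)$ with $\theta^*$-probability at least $\eta^2/4$. Let $\bar v,\bar b$ be the essential suprema of $v,b$ on this event, and let $E$ be its intersection with $\{\|x'-\bar x\|^2\le v+\eta\}$. By Markov's inequality given $\bar V$, we have $\theta^*(E)\ge\eta^3/8$. Apply Lemma~\ref{l:reweight} with $f=e^{-2/\eta}\ind_E\,d\theta^*/d\theta$, and let $\bar\theta$ be the resulting law of $(\bar V,V')$. Replacing $V$ by $\bar V$ preserves the density bounds, because $\bar V$ is a function of $V$ that retains $G$. The remaining claims follow from absolute continuity with respect to $\ind_E\theta^*$.
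\end{proof}

\subsection{Construction of the chain}

\begin{proof}[Proof of Proposition~\ref{p:mg}]
Let $G'\sim\sP_{t}(G,\cdot)$. Changing one row at a time and using \eqref{e:stable} gives $\E\|x(G)-x(G')\|\le t\cdot o(1)$. Choose $t_*\to\infty$, $t_*\le\sqrt M$, so slowly that this is $o(1)$ for $t=t_*$. Since $\sP_{t_*}=\sP_{t_*/2}^2$, both states lie in $\cS$ with probability at least $c^2$. Lemma~\ref{l:reweight} now gives a link of lag $t_*$, cost $\log(8/c^2)$, and radius $\sqrt\delta$, with both states in $\cS$.

We update this link repeatedly and record some kernels. We maintain that both matrices lie in $\cG$, and that running the recorded kernels from the second state $V'$, most recent first, gives a chain satisfying (a) and (b). In each round we apply Lemma~\ref{l:center}, and then do the following.
\begin{itemize}
\item If $\bar v\le\delta/8$ and $2t\le\delta M$, double $\bar\theta$. The new link joins two copies of $V'$, and its squared radius is at most $4(\delta/8+\eta)\le\delta$.
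\item Otherwise, record the kernel $\nu_{\bar V}$ together with $t,\bar v,\bar b$. Continue with $\bar\theta$, taking $\bar V$ as the second state. The squared radius grows by at most $\eta$.
\end{itemize}
Lemma~\ref{l:center}(c) shows that the invariant persists. We stop when the recorded lags sum to at least $LM$.

The recorded kernels define a martingale in the unit ball, so at most $9/\delta$ of them have $\bar v>\delta/8$. The others have lag above $\delta M/2$, so there are at most $2L/\delta+1$ of those. Hence $D\le12L/\delta$ and the procedure stops. The squared radius never exceeds $\delta+D\eta\le2\delta$, as Lemma~\ref{l:center} requires. There are at most $D+1$ rounds at each lag $2^jt_*$, and doubling preserves $\ell/t$. So at all times
\[
\frac\ell t\le\frac{\log(8/c^2)+2(D+1)C_\eta}{t_*}=o(1),
\]
and all costs are $o(M)$. Take $V_0$ to be a typical value of the final second state.
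\end{proof}

\section{Derivation of budget constraint}\label{s:budget}

In this section we bound the effect of one step. For a step from $(G,x)$ to $(G',x+u)$, write
\begin{equation}\label{e:zJy}
z_a=(g^a,u),\qquad J_a=(g'^a,u)\,\ind\{\text{row $a$ is resampled}\},\qquad y_i=\sqrt Nu_i .
\end{equation}

\begin{ppn}[one-step budget]\label{p:budget}
With parameters as in \eqref{e:params}, there is a set $\cG\subseteq\{\|G\|^2\le CN\}$ with $\P(G\in\cG)\to1$ for which the following holds. For every step of lag at most $\delta M$ and cost $o(M)$ from a state with $G\in\cG$, there is a set $\cD\subseteq[M]$, depending on the outcome of the step, such that $\E|\cD|\le3\kappa^2\delta N$ and
\begin{equation}\label{e:onestep}
\frac1N\sum_{a=1}^M\Big(\E\big[(z_a^2+J_a^2)\ind\{a\notin\cD\}\big]-2\sqrt v\,[z_a]+v\Big)\le b^2+C\kappa\delta .
\end{equation}
\end{ppn}

Apart from $\cD$, the summand is $([z_a]-\sqrt v)^2$ plus the second moments of the large values of $z_a$ and of $J_a$. So \eqref{e:onestep} is a version of the budget constraint of \cite{HSS} that allows jumps.

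\subsection{A barrier potential}

Let $\epsilon=\kappa^3/4$ and $h(s)=\epsilon s+\epsilon^{-1}(s-1)_+^2$. For a symmetric $N\times N$ matrix $A$ define
\[
\Phi(A)=\min_{\lambda>\lambda_{\max}(A)}\Big\{\lambda+h\Big(\frac{\tr(\lambda-A)^{-1}}N\Big)\Big\}\ge\lambda_{\max}(A).
\]
This function is monotone and satisfies $\Phi(A+cI)=\Phi(A)+c$, so it is continuous. The minimizer $\lambda$ is unique by strict convexity. At the minimizer put $R=(\lambda-A)^{-1}$ and $s=\tr R/N$. Stationarity says that
\[
\Gamma=h'(s)R^2/N\succeq0\quad\text{has trace }1 .
\]
Since $h'\ge\epsilon$, we get $\|R\|\le\sqrt{N/\epsilon}$. Since $s^2\le\tr R^2/N$, we get $h'(s)s^2\le1$, and so $s\le1+\epsilon/2$. Keeping $\lambda$ fixed shows that
\begin{equation}\label{e:grad}
\Phi(A-\tau\theta\theta^\top)\le\Phi(A)-\tau\,\theta^\top\Gamma\theta+o(\tau)\qquad\text{as }\tau\downarrow0 .
\end{equation}
Write $Q=g^\top\Gamma g$. We say that $A$ \textbf{accepts} $g$ if $g^\top Rg\le(1+\epsilon)N$ and $Q\le\delta^{-1/4}$. Fix $p=4\kappa^{-12}$. By Lemma~\ref{l:spread}(b) the first condition fails with probability $o(1)$, uniformly in $A$. By Jensen's inequality $\E Q^p\le C_\kappa$. Hence
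\begin{equation}\label{e:reject}
\P(A\text{ does not accept }g)\le C_\kappa\delta^{p/4}.
\end{equation}

\begin{lem}\label{l:update}
If $A$ accepts $g$ and $\sigma\in[\kappa,1/\kappa]$, then
\[
N\Phi\Big(A+\Big(1-\frac1\sigma\Big)\frac{gg^\top}N\Big)-N\Phi(A)\le(\sigma-1+\kappa)Q+\frac{C_{\kappa,\delta}}N .
\]
\end{lem}

\begin{proof}
Let $d=1-1/\sigma$ and $\psi(t)=d/(1-dt)$. On $[0,1+\epsilon]$ we have $1-dt\ge\kappa/2$, $|\psi|\le2/\kappa$, and $\psi'=\psi^2$. Also $\psi(1)=\sigma-1$. So $t=g^\top Rg/N$ satisfies $\psi(t)\le\sigma-1+\kappa$. Since $dt<1$, the old $\lambda$ is still above the spectrum. By the Sherman--Morrison formula, $s$ changes by
\[
\Delta=\psi(t)\frac{g^\top R^2g}{N^2}=\frac{\psi(t)Q}{Nh'(s)} .
\]
Finally, $h(s+\Delta)-h(s)\le h'(s)\Delta+\Delta^2/\epsilon$.
\end{proof}

\subsection{A bound for all weights at once}

A \textbf{weighting} is a pair $(\sigma,w)\in\R^M\times\R^N$ with entries in $\{\kappa,2\kappa,\dots,1/\kappa\}$ and $N^{-1}\sum_iw_i\le1-\kappa$. A \textbf{modification} $\omega=(\sigma',w')$ of it is obtained by resetting at most $\kappa^{-5}\delta N$ entries to $1/\kappa$. Modifications will account for the rows and coordinates that jump. Each has $N^{-1}\sum_iw'_i\le1$, and their number is at most
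\begin{equation}\label{e:count}
\exp\big(\kappa^{-6}\delta\log(1/\delta)N\big).
\end{equation}

\begin{lem}\label{l:barrier}
With probability $1-o(1)$, for every weighting there is $H\succeq0$ with $\tr H\le C_{\kappa,\delta}$ such that the following holds. For every modification $\omega$ there is $\cD_\omega\subseteq[M]$ with $|\cD_\omega|\le\kappa^2\delta N$ and
\begin{equation}\label{e:barrier}
\Phi\bigg(\frac1N\sum_{a\notin\cD_\omega}\Big(1-\frac1{\sigma'_a}\Big)g^a(g^a)^\top-\diag\Big(\frac1{w'_i}\Big)-H\bigg)\le\frac1N\sum_{a=1}^M(\sigma_a-1)+C\kappa .
\end{equation}
\end{lem}

It is important that $H$ does not depend on $\omega$.

\begin{proof}
Fix a weighting. Let $\beta=\kappa^{-7}\delta\log(1/\delta)$ and $\Lambda=\kappa^{-4}/\delta$, and let $\gamma>0$ be small in terms of $\kappa,\delta$. We reveal the rows in order, and maintain a matrix $A_\omega$ and a number $e_\omega$ for every $\omega$. Initially $A_\omega=-\diag(1/w'_i)$ and $e_\omega=0$. Define
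\[
\Psi=\min_{H\succeq0}\bigg\{\gamma\tr H+\frac1{\beta N}\log\sum_\omega\exp\Big(\beta\big(N\Phi(A_\omega-H)+e_\omega\big)\Big)\bigg\}.
\]
The minimum exists, since $\Phi(A-H)\ge\tr(A-H)/N$ and $\gamma>1/N$. Taking $H=0$ and $\lambda=0$, and using \eqref{e:count}, shows that initially $\Psi\le\epsilon+\kappa$.

\smallskip\noindent\textbf{Typical rows.}
Before revealing row $a$, choose a minimizer $H$. Let $\langle\cdot\rangle$ denote the average over $\omega$ with weights proportional to the terms of the sum. Let $R_\omega,\Gamma_\omega,Q_\omega$ correspond to the matrix $A_\omega-H$ and the vector $g=g^a$. Perturbing $H$ to $H+\tau\theta\theta^\top$ and using \eqref{e:grad} gives
\begin{equation}\label{e:kkt}
\langle\Gamma_\omega\rangle\preceq\gamma I .
\end{equation}
Put $\Delta_\omega=(\sigma'_a-1+\kappa)(Q_\omega-1)$. With $C_{2p}$ from Assumption~\ref{a:reg}, call the row \textbf{typical} if
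\[
\langle\Delta_\omega\rangle\le\kappa,\qquad\langle Q_\omega^p\rangle\le C_{2p}+1,\qquad\big\langle\ind\{g^\top R_\omega g>(1+\epsilon)N\}\big\rangle\le\delta^{p/4}.
\]
The first average is $g^\top Eg-\tr E$ for a matrix $E$ of trace norm at most $1/\kappa$, and $\|E\|\le\gamma/\kappa$ by \eqref{e:kkt}. By Jensen's inequality in an eigenbasis of each $\Gamma_\omega$, the second average is at most $\int(g,\theta)^{2p}d\nu$ for a law $\nu$ on unit vectors with second moment matrix $\langle\Gamma_\omega\rangle$. The third average has expectation $o(1)$. So by Lemma~\ref{l:spread}, given the earlier rows, the row is atypical with probability at most $\rho$, where $\rho$ can be made as small as we like by the choice of $\gamma$, once $N$ is large.

The probability of more than $\kappa^2\delta N/2$ atypical rows is at most $2^M\rho^{\kappa^2\delta N/2}$. There are at most $\kappa^{-2(M+N)}$ weightings. So for small $\gamma$, with probability $1-o(1)$ this happens for none of them.

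\smallskip\noindent\textbf{The update.}
If the row is atypical, we change nothing. If it is typical, we do the following for each $\omega$.
\begin{itemize}
\item If $A_\omega-H$ accepts $g$, add $(1-1/\sigma'_a)gg^\top/N$ to $A_\omega$ and subtract $\sigma'_a-1+\kappa$ from $e_\omega$.
\item Otherwise the row is \textbf{rejected} for $\omega$. Leave $A_\omega$ unchanged and add $\Lambda$ to $e_\omega$.
\end{itemize}
For a typical row, $\langle\ind_{\rm rej}\rangle\le C_\kappa\delta^{p/4}$ and $\langle\Delta_\omega^2\rangle\le C_\kappa$. Also $\beta|\Delta_\omega|\le1$ when the row is accepted. By Lemma~\ref{l:update}, with $H$ held fixed, the sum in $\Psi$ is multiplied by at most
\[
1+\beta\langle\Delta_\omega\rangle+\beta\langle|\Delta_\omega|\ind_{\rm rej}\rangle+\beta^2\langle\Delta_\omega^2\rangle+e^{\beta\Lambda}\langle\ind_{\rm rej}\rangle+o(1)\le1+2\beta\kappa .
\]
Here we used $e^{\beta\Lambda}=\delta^{-\kappa^{-11}}$, $p/4=\kappa^{-12}$, and $\delta\ll\kappa$. So each row increases $\Psi$ by at most $2\kappa/N$, and at the end $\Psi\le C\kappa$.

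\smallskip\noindent\textbf{Conclusion.}
Let $H$ be the final minimizer. Let $\cD_\omega$ consist of the atypical rows and the $n_\omega$ rows rejected for $\omega$. Keeping one term of the sum in $\Psi$ gives
\[
\gamma\tr H+\Phi(A_\omega-H)+\frac{\Lambda n_\omega}N\le\frac1N\sum_{a\notin\cD_\omega}(\sigma'_a-1+\kappa)+C\kappa .
\]
The right side is at most $C/\kappa$. Since $\|g^a\|\le3\sqrt N$, we have $\Phi(A_\omega-H)\ge-C/\kappa-\tr H/N$. It follows that $\tr H\le C/(\kappa\gamma)$ and $n_\omega\le C\kappa^3\delta N$, so $|\cD_\omega|\le\kappa^2\delta N$. The right side is therefore at most $N^{-1}\sum_a(\sigma_a-1)+C\kappa$, which proves \eqref{e:barrier}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:budget}]
Let $\cG$ be the set where $\|G\|^2\le CN$ and the conclusion of Lemma~\ref{l:barrier} holds. Fix a step. Define $\sigma_a$ and $w_i$ by rounding $[z_a]/\sqrt v$ and $(1-2\kappa)[y_i]/b$ up to a positive multiple of $\kappa$ and capping at $1/\kappa$, with $0/0=0$. This is a weighting, and
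\begin{equation}\label{e:round}
\frac{[z_a]^2}{\sigma_a}+\sigma_av\le2\sqrt v\,[z_a]+\kappa\big([z_a]^2+v\big),\qquad
\frac{[y_i]^2}{w_i}\le\frac{b\,[y_i]}{1-2\kappa}+\kappa[y_i]^2 .
\end{equation}
Let $H$ and $\cD_\omega$ be given by Lemma~\ref{l:barrier}.

We next add the resampled rows. Suppose first that $G'\sim\sP_t(G,\cdot)$. Except with probability $e^{-cN}$, where $c=c(\kappa,\delta)>0$, there are at most $2\delta M$ new rows. For each $\omega$, add them one at a time to the matrix in \eqref{e:barrier}, with $\sigma=1/\kappa$, skipping those that the current matrix does not accept. By Lemma~\ref{l:update}, $\Phi$ grows by at most $C\delta^{3/4}/\kappa\le\kappa$. By \eqref{e:reject} and \eqref{e:count}, the probability that some $\omega$ skips more than $\kappa^2\delta N$ rows is at most
\[
\exp\big(\kappa^{-6}\delta\log(1/\delta)N\big)\,2^{2\delta M}\big(C_\kappa\delta^{p/4}\big)^{\kappa^2\delta N}\le e^{-cN}.
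\]
The step has cost $o(M)$, so these exceptional events have probability $o(1)$ under the step as well. On them we set $\cD=[M]$.

Otherwise, let $\omega$ reset the entries with $|z_a|>\kappa^2$ or $|y_i|>\kappa^2$. There are at most $C\delta N/\kappa^4$ of these, so $\omega$ is a modification. Let $\cD$ be the union of $\cD_\omega$ and the indices of the new rows skipped for $\omega$. We have
\[
\Big(1-\frac1{\sigma'_a}\Big)z_a^2\ge(1-\kappa)z_a^2-\frac{z_a^2\ind\{|z_a|\le\kappa^2\}}{\sigma_a},\qquad
\frac{y_i^2}{w'_i}\le\kappa y_i^2+\frac{y_i^2\ind\{|y_i|\le\kappa^2\}}{w_i}.
\]
Evaluate the quadratic form of the final matrix at $u$, use $\lambda_{\max}\le\Phi$, and take expectations. Since $\E u^\top Hu\le\eta\tr H\le\kappa\delta$, and the exceptional events contribute $o(1)$, we obtain
\[
\frac{1-\kappa}N\sum_a\E\big[(z_a^2+J_a^2)\ind\{a\notin\cD\}\big]\le\frac1N\sum_a\Big(\frac{[z_a]^2}{\sigma_a}+(\sigma_a-1)v\Big)+\frac1N\sum_i\frac{[y_i]^2}{w_i}+C\kappa\delta .
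\]
Now \eqref{e:onestep} follows from \eqref{e:round} and the bound $\sum_a[z_a]^2+\sum_i[y_i]^2\le C\delta N$.
\end{proof}

\section{Confinement of achievable measures}\label{s:confine}

In this section we follow one row and one coordinate along the chain of Proposition~\ref{p:mg}, and obtain the processes of Definition~\ref{d:control} in the limit.

\begin{ppn}\label{p:confine}
Let $\iota_k\to0$. Suppose that for each $k$ there is a stable algorithm with
\[
\limsup_{N\to\infty}\P\big(x\in\cK_N(\iota_k),\ \W_1(\mu_G(x),\mu)\le\iota_k\big)>0 .
\]
Then $\mu\in\cM_g(\alpha)$.
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{t:main}(b), assuming Proposition~\ref{p:confine}]
Suppose the claim fails for some $\iota$ and every $\iota'=1/k$. By Lemma~\ref{l:op}, with high probability all $\mu_G(x)$ with $x\in\cK_N(1)$ have second moment at most $C$. The set of such measures is compact in $\W_1$. By a finite covering, for each $k$ there is a measure $\mu_k$ in this set, with $\W_1(\mu_k,\cM_g(\alpha))\ge\iota$, which the $k$-th algorithm approximates to within $1/k$ with probability not tending to zero. A limit point of $(\mu_k)$ contradicts Proposition~\ref{p:confine}.
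\end{proof}

We need two elementary tools. First, let $(\Delta_d)$ be adapted to $(\cH_d)$, let $s_d\ge0$ be constants, and put
\begin{equation}\label{e:err}
\mathsf{err}=\sum_d\E\Big[\big|\E[\Delta_d\,|\,\cH_{d-1}]\big|+\big|\E[\Delta_d^2\,|\,\cH_{d-1}]-s_d\big|+|\Delta_d|^3+s_d^2\Big].
\end{equation}
Taylor expansion of each factor and a telescoping sum give, for $j<l$ and real $\lambda$,
\begin{equation}\label{e:clt}
\E\Big|\E\big[e^{i\lambda(\Delta_{j+1}+\dots+\Delta_l)}\,\big|\,\cH_j\big]-e^{-\lambda^2(s_{j+1}+\dots+s_l)/2}\Big|\le C_\lambda\,\mathsf{err}.
\end{equation}
Second, for a centered variable $z$, let $\hat z=z\ind\{|z|\le\kappa^2\}$ and
\[
z^*=\frac{\hat z-\E\hat z}{\max\{[z],\kappa\sqrt\delta\}}+Z ,
\]
where $Z$ is an independent centered gaussian whose variance makes $\E(z^*)^2=1$. Then
\begin{equation}\label{e:star}
|z^*-Z|\le2\kappa/\sqrt\delta,\qquad[z]-\kappa\sqrt\delta\le\E[zz^*]\le[z].
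\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:confine}]
For each large $k$, take $L=k$ and $\kappa=k^{-2}$, and then $\delta,\eta$ as in \eqref{e:params}. Below, $N$ runs along a subsequence on which the success probability is bounded below. By Markov's inequality we can fix the seed while keeping both this property and stability. Divide the output by $\sqrt N$ and project it onto $\cK$, which preserves stability. Apply Proposition~\ref{p:mg} with $\cG$ from Proposition~\ref{p:budget} and
\[
\cS=\big\{(G,x)\in\cG\times\cK:\ \sqrt Nx\in\cK_N(\iota_k),\ \W_1(\mu_G(\sqrt Nx),\mu)\le C\iota_k\big\}.
\]
Write $u_d=x_d-x_{d-1}$.

\smallskip\noindent\textbf{Step 1: one row.}
Choose $a\in[M]$ uniformly at random. Let $z_d,J_d$ be the variables \eqref{e:zJy} for row $a$ in step $d$. Let $I_d$ be the indicator that $a$ lies in the set $\cD$ of that step.

Given $V_{d-1}$, the law of $G_d$ has relative entropy $o(M)$ with respect to the product measure $\sP_{t_d}(G_{d-1},\cdot)$. By superadditivity of relative entropy and Pinsker's inequality, the law of row $a$ is on average $o(1)$-close in total variation to its law under that product measure. By maximal coupling we can therefore attach to step $d$ a bit $R_d$ and a vector $\hat g_d$ with the following properties.
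\begin{itemize}
\item They are independent of each other and of the past, $\hat g_d$ has the law of $g$, and $\P(R_d=1)=1-e^{-t_d/M}\le\delta$.
\item With probability $1-o(1)$, for every $d$, row $a$ is resampled in step $d$ exactly when $R_d=1$, and then its new value is $\hat g_d$.
\end{itemize}
Define $z_d^*$ from the conditional law of $z_d$ given the past, using a fresh gaussian. Let $\cF_d$ be generated by $a$ and all variables of steps $1,\dots,d$. The new variables use only independent extra randomness, so $(V_d)$ keeps its transition kernels in this filtration. With $v$ the statistic of step $d$, which is within $\eta$ of $v_d$, put
\[
n_d=z_d(1-I_d)-\E[z_d(1-I_d)\,|\,\cF_{d-1}]-\sqrt v\,z_d^*,\qquad\bar J_d=J_d(1-I_d).
\]
Both $G_{d-1}$ and $G_d$ lie in $\cG$, so $\E[z_d^2+J_d^2]\le C\delta$. Also $\E I_d\le C\kappa^2\delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:discard}
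\E\big[(|z_d|+|J_d|)I_d\big]\le C\kappa\delta .
\end{equation}
We have $\E n_d^2\le\E(z_d(1-I_d)-\sqrt vz_d^*)^2$. Expanding this and using \eqref{e:star}, \eqref{e:discard}, and \eqref{e:onestep} gives
\begin{equation}\label{e:cost}
\E[n_d\,|\,\cF_{d-1}]=0,\qquad\alpha\,\E[n_d^2+\bar J_d^2]\le b_d^2+C\kappa\delta .
\end{equation}

Let $T$ be the last $d$ with $R_d=1$. If there is none, which has probability at most $e^{-L}$, let $T=0$, $\bar J_0=0$, and let $\hat g_0$ be an independent copy of $g$. Then $\hat g=\hat g_T$ has the law of $g$ and is independent of $T$. Let $\cH_d=\cF_d\vee\sigma(T,\hat g)$. Define the $\cH_d$-adapted variables $X_0=(\hat g,x_0)$, $B_0=0$, and
\[
B_d-B_{d-1}=\begin{cases}(\hat g,u_d)&d<T,\\0&d=T,\\\sqrt v\,z_d^*&d>T,\end{cases}
\qquad m_j=\ind\{T\le j\}\Big(\bar J_T+\sum_{T<d\le j}n_d\Big).
\]
Let $X$ be the inner product of $x_D$ with row $a$ of $G_D$. Since $V_D\in\cS$, its law is within $C\iota_k$ of $\mu$. Outside an event of probability $e^{-L}+o(1)$,
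\[
X=X_0+\sum_{d<T}(\hat g,u_d)+J_T+\sum_{d>T}z_d .
\]
By \eqref{e:discard} and $\E[z_d\,|\,\cF_{d-1}]=0$, the right side is within $CD\kappa\delta\le CL\kappa$ of $X_0+B_D+m_D$ in $L^1$.

\smallskip\noindent\textbf{Step 2: the budget.}
Fix $j$. Let $S_j=0$, and for $d>j$ let $S_d=\bar J_d$ if $R_d=1$ and $S_d=S_{d-1}+n_d$ otherwise. Then $S_d$ is $\cF_d$-measurable, $S_D=m_D-m_j$, and $S_d^2\le(S_{d-1}+n_d)^2+\bar J_d^2$. So \eqref{e:cost} gives
\begin{equation}\label{e:tail}
\alpha\,\E(m_D-m_j)^2\le\sum_{d>j}b_d^2+CL\kappa,\qquad m_0=0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: the process $B$ is nearly Brownian.}
We bound \eqref{e:err} for the increments of $B$, with $s_d=v_d$. Note that $(R_l,\hat g_l)_{l>d}$ is independent of $\cF_d$.

On $\{T>d\}$, step $d$ therefore has the same law given $\cH_{d-1}$ as given $\cF_{d-1}$. The increment is centered. Its conditional variance is $\hat g^\top\E[u_du_d^\top|\cF_{d-1}]\hat g$, which is within $\kappa\delta$ of $v_d$ in $L^1$ by Lemma~\ref{l:spread}(b). Its third moment is at most $C\delta^{3/2}$.

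On $\{T<d\}$, step $d$ has its law given $\cF_{d-1}$, further conditioned on $R_d=0$. This event has probability at least $1-\delta$ and is independent of the gaussian part of $z_d^*$. By \eqref{e:star}, the other part of $\sqrt vz_d^*$ is bounded by $C\kappa$. So the conditioning changes the first two moments by at most $C\kappa\delta$, and the third moment is at most $C\kappa\delta$.

The single index $d=T$ contributes at most $C\delta$. Altogether $\mathsf{err}\le CL\kappa$.

\smallskip\noindent\textbf{Step 4: one coordinate.}
In the Ising setting, choose $i\in[N]$ uniformly at random, and let $Y_d=\sqrt Nx_{d,i}\in[-1,1]$. This is a martingale. Let $W_0=0$ and $W_d-W_{d-1}=b_d(Y_d-Y_{d-1})^*$. The increments of $W$ have conditional mean zero and variance $b_d^2$, and $\mathsf{err}\le CL\kappa$ with $s_d=b_d^2$. By \eqref{e:star} and the definition of $b$,
\begin{equation}\label{e:YW}
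\Big|\E[Y_DW_j]-\sum_{d\le j}b_d^2\Big|\le CL\kappa .
\end{equation}

\smallskip\noindent\textbf{Step 5: the limit.}
For each $k$ choose $N=N_k$ so large that all $o(1)$ terms are below $1/k$, and let $k\to\infty$. Along a subsequence, the vectors $\sqrt Nx_0$ define a root $\fz$. By orthogonality of the increments, $\sum_dv_d\to1-q$. Recall that $\sum_{d>j}b_d^2\le\sum_{d>j}v_d+o(1)$. If $q=1$, then $B_D$ and $m_D$ tend to zero, so $\mu=\zeta\in\cM(\alpha;\fz)$.

Suppose $q<1$. Associate to the time $q$ the index $0$, to the time $1$ the index $D$, and to $t\in(q,1)$ the largest $j$ with $v_1+\dots+v_j\le t-q$. This makes $B,m,Y,W$ into processes on $[q,1]$. Their finite-dimensional laws, jointly with $X_0$, are tight, so they converge along an ultrafilter. Kolmogorov's theorem gives limiting processes. Equip $(X_0,B,m)$ and $(Y,W)$ with their natural filtrations.

By \eqref{e:clt}, $B$ is Brownian and $W$ is a gaussian martingale. The bounded process $Y$ is a martingale with $Y_q\sim\zeta'$ and $\E Y_t^2=t$, so $|Y_1|=1$. The last condition of \eqref{e:ising} follows from \eqref{e:YW}, as $W$ is bounded in $L^2$. The limit of $\sum_{d>j}b_d^2$ equals $r(t)$ in the Ising setting, and is at most $1-t$ in the spherical setting. By \eqref{e:tail} and Fatou's lemma, $\alpha\E(m_1-m_t)^2\le r(t)$, and $m_q=0$. Since $m_t$ is adapted, $m_1$ satisfies \eqref{e:budget}. By Step~1, $X_0\sim\zeta$ and $X_0+B_1+m_1\sim\mu$.
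\end{proof}

\section{Matching IAMP algorithms}\label{s:iamp}

In this section we prove Theorem~\ref{t:main}(a). We return to the scale $\|x\|\approx\sqrt N$. Fix a root $\fz$ given by vectors $y=y_N$, and fix $\mu\in\cM(\alpha;\fz)$. If $q=1$ then $\mu=\zeta$ and we output $y$, so assume $q<1$. In \S\ref{ss:disc} we discretize the control, in \S\ref{ss:gauss} we run it on a gaussian matrix, and in \S\ref{ss:lind} we pass to the actual data. A function is \textbf{smooth} if it is bounded, with bounded derivatives of all orders.

\subsection{Discretization of the control}\label{ss:disc}

Given $n$, let $\delta=(1-q)/n$. Let $X_0\sim\zeta$, $U\sim\mathrm{unif}([0,1]^n)$, $h_j\sim\cN(0,\delta)$, $Y\sim\zeta'$, and $\gamma_j\sim\cN(0,1)$ be independent. Put $s=(X_0,U)$. In the spherical setting $Y$ is omitted.

\begin{lem}\label{l:disc}
For every $\iota>0$ there are $n$ and functions $f_j(s;h_1,\dots,h_{j-1})$ and $\phi_j(Y;\gamma_0,\dots,\gamma_j)$, $1\le j\le n$, with the following properties. They depend on $Y$ only through a finite partition into intervals of positive mass with null boundaries, they are smooth in the other variables, and:
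\begin{enumerate}[(a)]
\item $(\alpha\E[f_jf_k])_{j,k}\preceq I$;
\item $\E[\phi_j\phi_k]=\delta\ind\{j=k\}$ and $\E[\phi_j\,|\,Y]=0$;
\item with $c'_k=\E[\gamma_k\sum_j\phi_j]$, the law of $X_0+\sum_jh_j+\sum_kc'_kf_k$ is within $\iota$ of $\mu$ in $\W_2$;
\item in the Ising setting, $\E(|Y+\sum_j\phi_j|-1)^2\le\iota^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the processes of Definition~\ref{d:control}. In the spherical setting let $W$ be Brownian and $Y_t-Y_q=W_t$. Let $t_j=q+j\delta$, and write $\Delta_j$ for increments over $[t_{j-1},t_j]$. Put $c_j^2=r(t_{j-1})-r(t_j)$. Then $c_j^2=\E[\Delta_jY\Delta_jW]$, so $c_j^2\le\delta$. Take $h_j=\Delta_jB$ and $\gamma_j=\Delta_jW/c_j$, or an independent gaussian if $c_j=0$. Then $\E[\gamma_j(Y_1-Y_q)]=c_j$.

Let $\epsilon>0$ be small and $\delta\le\epsilon^2$. Let $k$ be the first index with $r(t_k)\le\epsilon$, so $k<n$. Write $E_j=\E[m\,|\,\cF_{t_j}]$ and $E_{-1}=0$. By \eqref{e:budget}, $m'=(1-\epsilon)E_k$ satisfies $\E(m-m')^2\le C\epsilon$. It is the sum of the orthogonal variables $e_l=(1-\epsilon)(E_{l-1}-E_{l-2})$, $1\le l\le k+1$, and $e_l$ is $\cF_{t_{l-1}}$-measurable. Let $p_l=\alpha\E e_l^2$. We claim that
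\[
\sum_{l\ge j}p_l\le r(t_{j-1})=\sum_{l\ge j}c_l^2\qquad\text{for all }j .
\]
For $j=1$ this is the first constraint in \eqref{e:budget}. For $2\le j\le k+1$, the second constraint bounds the left side by $(1-\epsilon)r(t_{j-2})\le r(t_{j-2})-\epsilon^2\le r(t_{j-1})$.

Lay intervals of lengths $p_l$ end to end in order, do the same for the lengths $c_j^2$, and align the right ends. The overlaps $\pi_{lj}$ vanish unless $l\le j$, and satisfy $\sum_j\pi_{lj}=p_l$ and $\sum_l\pi_{lj}\le c_j^2$. Put $F_j=\sum_l\pi_{lj}e_l/(c_jp_l)$, with $0/0=0$. Then $F_j$ is $\cF_{t_{j-1}}$-measurable and $\sum_jc_jF_j=m'$. By the Cauchy--Schwarz inequality, for real $\lambda_j$,
\[
\alpha\,\E\Big(\sum_j\lambda_jF_j\Big)^2=\sum_l\frac1{p_l}\Big(\sum_j\frac{\pi_{lj}\lambda_j}{c_j}\Big)^2\le\sum_{l,j}\frac{\pi_{lj}\lambda_j^2}{c_j^2}\le\sum_j\lambda_j^2 .
\]
(This is a finite case of Lance's interpolation theorem for nest algebras \cite{Lan}.)

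Sampling successively from conditional laws, we can realize $F_j$ as a function of $(s,h_1,\dots,h_{j-1})$ without changing any joint law. In the same way we realize $\Delta_jY$ as a function of $(Y_q,\gamma_0,\dots,\gamma_j)$, where $\gamma_0$ supplies the extra randomness. Approximate these functions in $L^2$ by functions of the required form. Multiply the $f_j$ by a constant close to $1$ to restore (a). Subtract conditional means from the $\phi_j$, and apply Gram--Schmidt in increasing order of $j$, to restore (b). Then $c'_j$ is close to $c_j$, and (c) and (d) hold if $\epsilon$ and the approximation errors are small.
\end{proof}

\subsection{The iteration}\label{ss:gauss}

Let $X_a=(g^a,y)/\sqrt N$ and $s_a=(X_a,U_a)$, where the $U_a$ are independent copies of $U$. Cover $[-N^{1/4},N^{1/4}]$ by $O(\sqrt N)$ disjoint intervals $I$ of length $N^{-1/4}$. Let $P$ be the orthogonal projection onto the span of the vectors $\E[g^a\ind\{X_a\in I\}]$, and put $\tilde g^a=(I_N-P)g^a$. Approximation by step functions and isotropy give
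\begin{equation}\label{e:proj}
\big\|\E[\tilde g^a\chi(X_a)]\big\|\le C(\|\chi\|_\infty+\|\chi\|_{\rm Lip})N^{-1/4}.
\end{equation}
Set $f_0=\phi_0=0$. Let $\mathsf n^0,\dots,\mathsf n^n\in\R^N$ be gaussian noise, independent across coordinates, with covariance $I-(\alpha\E[f_jf_k])_{0\le j,k\le n}$ in each coordinate. For $0\le j\le n$ define
\begin{equation}\label{e:amp}
\begin{aligned}
m_a^j&=f_j(s_a;\hat v_a^1,\dots,\hat v_a^{j-1}),&\quad u^j&=\mathsf n^j+N^{-1/2}\textstyle\sum_am_a^j\tilde g^a,&\quad\hat u^j&=u^j-\alpha\textstyle\sum_{k<j}\E[\partial_{h_k}f_j]\,x^k,\\
x_i^j&=\phi_j(y_i;\hat u_i^0,\dots,\hat u_i^j),& v_a^j&=N^{-1/2}(\tilde g^a,x^j),&\hat v^j&=v^j-\textstyle\sum_{k\le j}\E[\partial_{\gamma_k}\phi_j]\,m^k .
\end{aligned}
\end{equation}
The output is $x=y+\sum_jx^j$.

In the \textbf{gaussian model}, the $\tilde g^a$ in \eqref{e:amp} are replaced by standard gaussian vectors independent of the $s_a$. Then \eqref{e:amp} is an AMP iteration with side information. The state evolution theorem \cite{JM,GB} (see \cite[\S5.1]{HSS} for this form with memory) states that the empirical laws of $(y_i,\hat u_i^0,\dots,\hat u_i^n)$ and $(s_a,\hat v_a^1,\dots,\hat v_a^n)$ converge in $\W_2$, in probability. In the limit the fields are centered gaussian and independent of $Y$ and $s$. The covariance of $\hat u$ is that of the noise plus $\alpha\E[f_jf_k]$, and the covariance of $\hat v$ is $\E[\phi_j\phi_k]$. (In the spherical setting $y_i$ is omitted here and below.) By induction on $j$, the limits are $(Y,\gamma_0,\dots,\gamma_n)$ and $(s,h_1,\dots,h_n)$.

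Gaussian integration by parts gives $\E[\partial_{\gamma_k}\phi_j]=\E[\gamma_k\phi_j]$. So in the gaussian model, the empirical law of $X_a+\sum_jv_a^j$ converges to the law in Lemma~\ref{l:disc}(c). Moreover, coordinates $i$ in the same class of the partition are exchangeable, so Lemma~\ref{l:disc}(b) gives
\begin{equation}\label{e:mean}
\|\E x^j\|=o(\sqrt N).
\end{equation}

\subsection{Comparison with the gaussian model}\label{ss:lind}

\begin{ppn}\label{p:lind}
For the iteration \eqref{e:amp} with regular data:
\begin{enumerate}[(a)]
\item for smooth $\psi$, the averages of $\psi(y_i;u_i^0,\dots,u_i^n)$ over $i$ and of $\psi(s_a;v_a^0,\dots,v_a^n)$ over $a$ have the same limits in probability as in the gaussian model;
\item \eqref{e:mean} holds, and $\|\Cov(x^j)\|=O(N^{0.2})$;
\item resampling one row changes $x^j$ by $O(1)$ in $L^2$.
\end{enumerate}
\end{ppn}

\begin{proof}
After substitution, $m_a^j$ is a smooth function of $(s_a,v_a^0,\dots,v_a^{j-1})$, and $x_i^j$ is a smooth function of $(u_i^0,\dots,u_i^j)$. We generate the noise by $O(N)$ extra gaussian rows whose values $m_a^j$ are bounded constants. A \textbf{hybrid} is a system in which some of the $\tilde g^a$ are replaced by gaussian vectors as above. In this proof $O(\cdot)$ and $o(\cdot)$ are meant in every $L^p$, uniformly over hybrids and rows. An \textbf{observable of order $j$} is a sum
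\[
\Theta=\sum_i\theta_i\psi(y_i;u_i^0,\dots,u_i^j)\qquad\text{or}\qquad\Theta=\sum_{a\le M}\psi(s_a;v_a^0,\dots,v_a^{j-1}),
\]
with bounded deterministic $\theta_i$. Here $\psi$ is smooth in all variables except possibly $y_i$, uniformly in $y_i$.

\smallskip\noindent\textbf{Step 1: removing a row.}
Remove row $a$ from a hybrid, and call it $g$. In the remaining system, add external fields $e^j$ to the $u^j$. Let $\cX(e)$ list all iterates and all values of $\psi$. The original system corresponds to $e^j=m_a^jg/\sqrt N$. The map $\cX$ is a composition of smooth coordinatewise maps and linear maps of norm $O(1)$, by Lemma~\ref{l:op}. Let $\cX',\cX''$ be its derivatives at $0$, which are independent of $g$. Each coordinate of $\cX'[e]$ is a bounded combination of terms $(g,\theta)/\sqrt N$ with $\|\theta\|=O(1)$. So Assumption~\ref{a:reg}(i) gives $\|\cX'[e]\|_\infty=O(N^{-0.4})$. We claim that
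\begin{equation}\label{e:taylor}
\|\cX'[e]\|=O(1),\quad\|\cX''[e,e]\|=O(N^{-0.4}),\quad\big\|\cX(e)-\cX(0)-\cX'[e]-\tfrac12\cX''[e,e]\big\|=O(N^{-0.8}).
\end{equation}
Linear maps preserve these bounds. For a coordinatewise map, write the change of its input as $\Delta=\Delta_1+\Delta_2+\Delta_3$ according to \eqref{e:taylor}, so that $\|\Delta\|_\infty=O(N^{-0.4})$. The new second order term has norm at most $O(1)\|\Delta_1\|_\infty\|\Delta_1\|$. The new remainder has norm at most $O(N^{-0.4})\|\Delta_2+\Delta_3\|+O(1)\|\Delta\|_\infty^2\|\Delta\|$. This proves \eqref{e:taylor}, and hence (c).

Let $L_{jk}$ be the derivative of $x^j$ in $e^k$ at $0$. Put $Z^j=(g,x^j(0))/\sqrt N$ and $\rho_{jk}=\tr L_{jk}/N=O(1)$. Since $P$ has rank $O(\sqrt N)$, Lemma~\ref{l:spread}(b) gives $g^\top Ag=\tr A+o(N)$, for either type of row, whenever $A$ is independent of $g$ and has Frobenius norm $O(\sqrt N)$. So by \eqref{e:taylor},
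\[
v_a^j=Z^j+\sum_{k\le j}\rho_{jk}m_a^k+o(1).
\]
Solving recursively, $m_a^j=F_j(s_a,Z^0,\dots,Z^{j-1};\rho)+o(1)$. The function $F_j(\cdot\,;\rho)$ is smooth, is continuous in $\rho$ for the supremum norm, and does not depend on the type of the row.

Let $\Theta$ be an observable of order $j$, and $\Theta_0$ its value without row $a$. Its gradients $\mathsf a_k$ in $e^k$ have norm $O(\sqrt N)$. By the chain rule, each Hessian block $\mathsf H_{kl}$ is a bounded sum of terms $L^\top\diag(w)L'$ with $\|L\|,\|L'\|=O(1)$ and $\|w\|=O(\sqrt N)$. So it has Frobenius norm $O(\sqrt N)$. Therefore
\begin{equation}\label{e:swap}
\Theta-\Theta_0=\sum_{k\le j}\frac{(\mathsf a_k,g)}{\sqrt N}F_k+\sum_{k,l\le j}\frac{\tr\mathsf H_{kl}}{2N}F_kF_l+F_*+o(1),
\end{equation}
where $F_*$ is the term of row $a$ itself, if any, and has the same form as $F_j$. In particular $\Theta-\Theta_0=O(1)$, so $\Var\Theta=O(N)$ by the Efron--Stein inequality.

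\smallskip\noindent\textbf{Step 2: a central limit theorem.}
Let $\mathsf x\in\R^N$ be a function of the rows of a system, with norm bounded by a constant. Call it \textbf{tame} if for every row $b$ there is a function $\mathsf x^{[b]}$ of the other rows such that
\[
\|\mathsf x-\mathsf x^{[b]}\|=O(N^{-1/2}),\qquad(\theta,\mathsf x-\mathsf x^{[b]})=O(N^{-0.9}),
\]
uniformly over functions $\theta$ of the other rows with $\|\theta\|\le1$. By \eqref{e:taylor}, each $x^j/\sqrt N$ is tame. By Taylor expansion, a bounded function of tame vectors with bounded first and second derivatives is tame. If it is real-valued, its variance is $O(N^{-0.8})$ by the Efron--Stein inequality.

Let $\mathsf x$ be tame. Let $D_b$ be the increments of its Doob martingale as the rows are revealed, and let $\Sigma$ be the sum of their conditional covariance matrices. Then $\|D_b\|=O(N^{-1/2})$, and $(\theta,D_b)=O(N^{-0.9})$ for predictable unit $\theta$. Hence
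\begin{equation}\label{e:Sigma}
\tr\Sigma=O(1),\qquad\|\Sigma\|=O(N^{-0.8}).
\end{equation}
The quantities $\tr\Sigma$, $\sum_b\|D_b\|^2$, and $\|\mathsf x-\E\mathsf x\|^2$ differ by martingales of variance $o(1)$, and the last of them has variance $o(1)$. So $\tr\Sigma=\E\|\mathsf x-\E\mathsf x\|^2+o(1)$.

Now let $(g,s)$ be an independent row of either type. By \eqref{e:Sigma} and Lemma~\ref{l:spread}(b), $g^\top\Sigma g=\tr\Sigma+o(1)$. Also $\sum_b\E|(g,D_b)|^3=O(N^{-1/2})$. By the martingale central limit theorem, the conditional law of $(g,\mathsf x-\E\mathsf x)$ given $(g,s)$ approaches $\cN(0,\E\|\mathsf x-\E\mathsf x\|^2)$ in probability. By linearity the same holds jointly for several tame vectors. \textbf{The limit depends neither on $(g,s)$ nor on the type of the row.}

\smallskip\noindent\textbf{Step 3: the two types of row act alike.}
Let $\mathsf x$ be a finite list of tame vectors with means of norm $o(1)$, and let $F$ be smooth. Let $(\tilde g,s)$ be a new data row and $(g',s)$ a new gaussian row. Write $\tilde F=F(s,(\tilde g,\mathsf x))$ and $F'=F(s,(g',\mathsf x))$. We claim that
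\begin{equation}\label{e:alike}
\E[\tilde F-F'\,|\,\mathsf x]=o(1),\qquad\mathsf r=\E[\tilde g\tilde F-g'F'\,|\,\mathsf x]\ \text{ has norm }o(1).
\end{equation}
By Assumption~\ref{a:reg}(i), both conditional expectations are bounded functions of $\mathsf x$ with bounded first and second derivatives. By Step~2, the first has mean and variance $o(1)$. The second is tame, and
\[
\E\|\mathsf r\|^2=\E\big[(\tilde g,\mathsf r-\E\mathsf r)\tilde F-(g',\mathsf r-\E\mathsf r)F'\big]+\E\big[(\tilde g,\E\mathsf r)\tilde F-(g',\E\mathsf r)F'\big].
\]
The first term is $o(1)$, by Step~2 applied to $(\mathsf x,\mathsf r)$. In the second term, Step~2 lets us replace both $\tilde F$ and $F'$ by $\chi(X)$. Here $X$ is the first entry of $s$, and the bounded Lipschitz function $\chi$ is the average of $F$ over $U$ and the limiting gaussian. What remains is $o(1)$, by \eqref{e:proj} and the independence of $g'$ and $s$. This proves \eqref{e:alike}.

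\smallskip\noindent\textbf{Step 4: replacing the rows.}
We argue by induction on $j$. Suppose that $\|\E x^k\|=o(\sqrt N)$ for all $k<j$ in all hybrids. By \eqref{e:taylor} the same holds with one row removed. Let $\Theta$ be an observable of order $j$, and take the expectation of \eqref{e:swap} over row $a$. Since $\rho=O(1)$, the functions $F_k$, $F_kF_l$, and $F_*$ can be approximated by finitely many deterministic ones. So \eqref{e:alike} shows that changing the type of row $a$ changes $\E\Theta$ by $o(1)$. Summing over the rows, $\E\Theta$ is within $o(N)$ of its value in the gaussian model.

Apply this to $\Theta=(\theta,x^j)$, where $\theta$ is the mean of $x^j$ in a given hybrid. By \eqref{e:mean} for the gaussian model, $\|\theta\|^2=o(N)$. This completes the induction. Part (a) follows because $\Var\Theta=O(N)$, and the covariance bound in (b) follows from \eqref{e:Sigma}.
\end{proof}

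\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Apply Lemma~\ref{l:disc} with $\iota/2$ and run \eqref{e:amp}. The algorithm is stable by Proposition~\ref{p:lind}(c). By Proposition~\ref{p:lind}(b), $\E\|Px^j\|^2=o(N)$. So by Lemma~\ref{l:op}, the numbers $(g^a,x)/\sqrt N$ and $X_a+\sum_jv_a^j$ differ by $o(1)$ in mean square over $a$. By Proposition~\ref{p:lind}(a), $\mu_G(x)$ converges weakly in probability to the law in Lemma~\ref{l:disc}(c). Its second moment is bounded with high probability, so the convergence holds in $\W_1$.

In the Ising setting, Lemma~\ref{l:disc}(d) gives $x\in\Sigma_N(\iota)$ with high probability. In the spherical setting, Proposition~\ref{p:lind}(b) gives $(y,x^j)/N\to0$, so $\|x\|^2/N\to q+n\delta=1$.
\end{proof}

\section{Universality and its failure}\label{s:cor}

In this section we compare $\cM_g(\alpha)$ with the gaussian sets. We first note that the gaussian part of a root gives no advantage.

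\begin{lem}\label{l:absorb}
If $\zeta=\zeta_0*\cN(0,q-q_0)$, then $\cM^{\sph}(\alpha;\zeta)\subseteq\cM^{\sph}(\alpha;\zeta_0)$. If $\zeta=\cN(0,q)$, then $\cM^{\Is}(\alpha;(\zeta,\zeta'))\subseteq\cM^{\Is}(\alpha;0)$.
\end{lem}

\begin{proof}
Enlarging $\cF_q$ by independent randomness, write $X_0=X_0'+B'_q$, where $X_0'\sim\zeta_0$ and $B'$ is an independent Brownian motion on $[q_0,q]$. Prepend $B'$ to $B$, and use the filtration of $(X_0',B')$ before time $q$. For $t<q$ we have $\alpha\E\Var(m\,|\,\cF_t)\le\alpha\E m^2\le r(q)$, so \eqref{e:budget} persists.

In the Ising case take $q_0=0$. Multiply $(Y,W)$ by an independent sign. For $t<q$ set $W_t=0$ and $Y_t=Y_q\ind\{t\ge\tau\}$, where $\tau$ is independent and uniform on $[0,q]$. Then \eqref{e:ising} holds on $[0,1]$, and $r(t)=r(q)$ for $t<q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:univ}]
We use two results of \cite{HSS} on gaussian data. By their Theorem~1.13(a), every $\mu\in\ocM(\alpha)$ is attained to any accuracy, with high probability, by an $O(1)$-Lipschitz algorithm. By their Theorem~6.1 and Remark~6.2, $\mu\in\ocM(\alpha)$ provided that for every $\iota>0$ there is an $O(1)$-Lipschitz function $x$ of $G$ and of auxiliary gaussians with the following properties: $\E\|x\|^2=N$, $\W_2(\E\mu_G(x),\mu)\le\iota$, and in the Ising setting the mean empirical law of the coordinates is $\iota$-close in $\W_2$ to a law on $\{\pm1\}$.

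Lipschitz algorithms on gaussian data are stable. So the first result, Proposition~\ref{p:confine}, and Lemma~\ref{l:absorb} give $\ocM(\alpha)\subseteq\cM(\alpha;0)$.

Conversely, let $\mu\in\cM(\alpha;0)$. Run the gaussian model of \S\ref{ss:gauss} with $y=0$, generating the $U_a$ from gaussians through their distribution function. All $m_a^j$ and $x_i^j$ are bounded, so the output is $O(1)$-Lipschitz on the convex set $\{\|G\|\le C\sqrt N\}$. Compose it with the projection onto this set, and rescale by $1+o(1)$ so that $\E\|x\|^2=N$. The second moment of $\mu_G(x)$ is $O(\|G\|^2/N)$, which is uniformly integrable. So state evolution gives convergence of the mean empirical laws in $\W_2$, and the second result shows $\mu\in\ocM(\alpha)$.

If every root has gaussian $\zeta$, then $\cM_g(\alpha)=\ocM(\alpha)$ by Lemma~\ref{l:absorb}. For the converse, note that $\zeta*\cN(0,1-q)\in\cM(\alpha;\fz)$ for every root and every $\alpha$. Indeed, take $m=0$, and in the Ising setting take $W=0$ and let $Y$ jump to $\pm1$, preserving its mean, at an independent uniform time. Every measure in $\cM(\alpha;0)$ is within $\alpha^{-1/2}$ of $\cN(0,1)$ in $\W_2$. So equality for all $\alpha$ forces $\zeta*\cN(0,1-q)=\cN(0,1)$, that is, $\zeta=\cN(0,q)$.

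Finally, suppose $g$ is invariant under sign changes, and let $y\in[-1,1]^N$. Given $(|g_i|)_i$, the variable $(g,y)/\sqrt N$ is a weighted sum of independent signs. Its largest weight tends to zero by Assumption~\ref{a:reg}(i), and its variance tends to $q$ by Lemma~\ref{l:spread}(b). Hence $\zeta=\cN(0,q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iid}]
By Lindeberg's theorem, every Ising root has $\zeta=\cN(0,q)$. Ordering the coordinates of $y$ by size and applying the same theorem, the spherical roots are the laws of $\sum_{j\ge1}c_j\xi_j+c_0Z$, with $Z$ an independent standard gaussian and $\sum_{j\ge0}c_j^2\le1$. All of these roots are limits along the whole sequence. Lemma~\ref{l:absorb} and Corollary~\ref{c:univ} give the stated formulas. If $\xi$ is bounded, Theorem~\ref{t:main} applies by Lemma~\ref{l:examples}.

For general $\xi$ and $\epsilon>0$, choose a bounded function $\xi'$ of $\xi$ with mean zero, variance one, and $\E(\xi-\xi')^2\le\epsilon^2$. Let $G'$ be the corresponding matrix. The entries of $G-G'$ split into a bounded centered part and a part of arbitrarily small variance. The first part has norm $O(\sqrt N)$, and the second is controlled by its Frobenius norm. So $\E\|G-G'\|^2=o(N^2)$. By Lemma~\ref{l:compare}, with high probability $\W_1(\mu_G(x),\mu_{G'}(x))\le C\epsilon$ for all $\|x\|\le2\sqrt N$, where $C$ depends only on $\alpha$. The same lemma transfers stable algorithms in both directions.

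The Ising sets for $\xi$ and $\xi'$ coincide. The spherical sets are within Hausdorff distance $\epsilon$, because we can exchange $\sum_jc_j\xi_j$ and $\sum_jc_j\xi'_j$ in the role of $X_0$ without changing $B$ or $m$. Both conclusions for $G$ now follow from those for $G'$, with $\epsilon$ small in terms of $\iota$.

For the last claim, $\Law(\xi)\in\cM_g^{\sph}(\alpha)$ for every $\alpha$, while $\ocM^{\sph}(\alpha)$ lies within $\alpha^{-1/2}$ of $\cN(0,1)$ in $\W_2$.
\end{proof}

\end{document}
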